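\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Uqg}{U_q(\mathfrak{g})}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\iu}{\mathrm{i}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A short construction of quantum Kähler structures]{A short construction of Kähler structures on quantum irreducible flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
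We give a short proof of Matassa's theorem that the Heckenberger--Kolb calculus of a quantum irreducible flag manifold is a differential $*$-calculus, which carries a Kähler structure for all $0<q<1$ outside a finite set of algebraic numbers. In an appendix we show that this finite set is empty.
\end{abstract}

\maketitle

\section*{Introduction}

Ó Buachalla \cite{obu17} introduced Kähler structures on differential $*$-calculi, in order to bring the Lefschetz decomposition and Hodge theory to quantum homogeneous spaces. He constructed them on quantum projective spaces. He also conjectured that they exist on every quantum irreducible flag manifold, equipped with the calculus $\Omega^\bullet$ of Heckenberger and Kolb \cite{heko04,heko06}.

Matassa \cite[Theorems 4.2 and 5.9]{mat19} proved this for all but finitely many $q$, including all transcendental $q$. His proof has three technical parts. The $*$-structure is checked against each defining relation, using the behaviour of the braiding under duals and adjoints. The Kähler form is shown to be closed by contracting products of braidings. Finally, the Lefschetz condition is deduced from a basis of the fibre $\Lambda$ of $\Omega^\bullet$ whose structure constants are Laurent polynomials.

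The aim of this paper is to do without all three. For the first two we use Takeuchi's embedding of $\Omega^\bullet$ into $\mathbb{C}_q[G]\otimes\Lambda$. The $*$-structure is obtained by restriction (Theorem \ref{thm:star}), and every coinvariant form is closed and central by a count of weights. For the third, we prove that the Lefschetz maps are \emph{surjective}. This follows once certain vectors span a homogeneous component of a free algebra, which can be tested at $q=1$. We therefore need neither a basis nor a presentation of $\Lambda$, only some relations that deform anticommutativity. The result is Theorem \ref{thm:kahler}. Apart from the results of Heckenberger and Kolb, on which \cite{mat19} also relies, we only use one fact about the braiding: it is a Laurent polynomial deformation of the flip.

The Kähler form, and the plan of passing to the fibre and comparing with $q=1$, are taken from \cite{mat19}. The study of $*$-structures and coinvariant forms through Takeuchi's equivalence goes back to \cite{obu16,obu17}, and weight arguments in $\Lambda$ are by now common, see for instance \cite{dos22}. Tanisaki \cite{tan26} has recently given a related description of the anti-holomorphic forms inside a tensor product with $\mathbb{C}_q[G]$.

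The exceptional values of $q$ have remained in later accounts, such as \cite{dos19} and \cite[Remark 6.5]{bgko24}. As a complement we prove that there are none (Theorem \ref{thm:all}), which to our knowledge is new. The main text does not depend on this.

Sections \ref{sec:prelim} and \ref{sec:calculi} collect the definitions and the results that we quote. Section \ref{sec:star} treats the $*$-structure and Section \ref{sec:kahler} the Kähler structure. The exceptional values are removed in Appendix \ref{sec:all}.

\section{Notation and preliminaries}
\label{sec:prelim}

In this section we fix our conventions, which are those of \cite{heko06}. Throughout, $0<q<1$.

\subsection{Quantized enveloping algebras}

Let $\mathfrak{g}$ be a complex simple Lie algebra, and give $\Uqg$ its compact $*$-structure. The antipode satisfies $S^2(X)=K_{2\rho}XK_{2\rho}^{-1}$. We scale the form $(\cdot,\cdot)$ so that it is integral on the weight lattice. Another rational scaling replaces $q$ by a rational power, which does not affect our theorems.

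Fix a simple root $\alpha_s$ with coefficient $1$ in the highest root. Let $\lambda$ be the corresponding fundamental weight and $V$ the simple module of highest weight $\lambda$. We denote by $v_1,\dots,v_N$ a weight basis of $V$, with weights $\lambda_1,\dots,\lambda_N=\lambda$, and by $f_1,\dots,f_N$ the dual basis. The components of the braiding are defined by
\[
\hat R_{V,V^*}(v_i\otimes f_j)=\sum_{k,l}(\hat R_{V,V^*})^{kl}_{ij}\,f_k\otimes v_l,
\]
and likewise for the other braidings and their inverses.

We use two kinds of weight bases. An \emph{orthonormal} basis is one that is orthonormal for a $\Uqg$-invariant inner product. An \emph{integral} basis is the specialization of a fixed weight basis of Lusztig's integral form of $V$. In an integral basis, the components of $\hat R_{U,W}^{\pm1}$ for $U,W\in\{V,V^*\}$ are the values at $t=q$ of fixed elements of $\mathbb{Z}[t,t^{-1}]$, whose values at $t=1$ are the components of the flip. This is a standard consequence of the formula for the universal $R$-matrix, see \cite[Sections 8.3 and 10.1]{chpr}.

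\subsection{Quantum flag manifolds}

Let $\A=\mathbb{C}_q[G]$ be the Hopf $*$-algebra of matrix coefficients of type $1$ modules. The \emph{quantum irreducible flag manifold} $\B\subset\A$ consists of the elements invariant under the quantized Levi factor, which is generated by all the $K_i^{\pm1}$ and by the $E_i,F_i$ with $i\neq s$. It is a left coideal $*$-subalgebra. We write $\B^+=\B\cap\ker\varepsilon$.

Put $u_{ij}(X)=f_i(Xv_j)$ and $z^{ij}=u_{iN}S(u_{Nj})$. The entries of the matrix $z$ generate $\B$ \cite[Proposition 3.2]{heko06}. The Hopf algebra axioms give
\begin{equation}
\label{eq:z}
z^2=z,\qquad \varepsilon(z^{ij})=\delta_{iN}\delta_{jN},\qquad
\Delta(z^{ij})=\sum_{a,b}u_{ia}S(u_{bj})\otimes z^{ab}.
\end{equation}
In an orthonormal basis we have $u_{ij}^*=S(u_{ji})$, and hence $(z^{ij})^*=z^{ji}$.

\section{Differential calculi}
\label{sec:calculi}

In this section we define Kähler structures and state what we need from the work of Heckenberger--Kolb and of Takeuchi.

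\subsection{Kähler structures}

A \emph{differential calculus} over $\B$ is a differential graded algebra $(\Omega^\bullet,\diff)$ generated by $\Omega^0=\B$ and $\diff\B$. We write its product by juxtaposition. It is a \emph{differential $*$-calculus} if $*$ extends to a conjugate-linear involution which commutes with $\diff$ and satisfies $(\omega\chi)^*=(-1)^{kl}\chi^*\omega^*$ for $\omega\in\Omega^k$, $\chi\in\Omega^l$. A \emph{complex structure} is an algebra bigrading refining the grading, such that $(\Omega^{(a,b)})^*=\Omega^{(b,a)}$ and $\diff\Omega^{(a,b)}\subset\Omega^{(a+1,b)}\oplus\Omega^{(a,b+1)}$.

\begin{definition}[\cite{obu17}]
A \emph{Kähler structure} on a differential $*$-calculus of top degree $2M$ is a complex structure together with a closed, central, real form $\kappa\in\Omega^{(1,1)}$, such that the map $L(\omega)=\kappa\omega$ gives bijections $L^{M-k}\colon\Omega^k\to\Omega^{2M-k}$ for $0\leq k<M$.
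\end{definition}

\subsection{The Heckenberger--Kolb calculi}

From now on $\Omega^\bullet$ is the universal differential calculus of the direct sum of the two irreducible covariant first order calculi over $\B$ found in \cite{heko04}. Let $I$ be the set of indices $i$ such that $\alpha_s$ has coefficient $1$ in $\lambda-\lambda_i$, and put $M=\#I$. Note that $N\notin I$.

\begin{theorem}[Heckenberger--Kolb]
\label{thm:hk}
The following hold for any weight basis.
\begin{enumerate}
\item $\Omega^\bullet$ is a bigraded left $\A$-comodule algebra, and $\diff=\del+\delbar$ with colinear graded derivations $\del$ and $\delbar$ of bidegrees $(1,0)$ and $(0,1)$.
\item We have $\B^+\Omega^\bullet=\Omega^\bullet\B^+$. The quotient algebra $\Lambda=\Omega^\bullet/\B^+\Omega^\bullet$ satisfies $\dim\Lambda^k=\binom{2M}{k}$.
\item The classes $x_i=[\del z^{iN}]$ and $y_i=[\delbar z^{Ni}]$, for $i\in I$, form a basis of $\Lambda^1$. All other entries of the matrices $[\del z]$ and $[\delbar z]$ vanish.
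\item For $D\in\{\del,\delbar\}$ we have
\begin{equation}
\label{eq:comm}
(Dz^{ij})\,z^{kl}=q_D\sum_{a,b,c,d}T^{ijkl}_{abcd}\,z^{ab}\,Dz^{cd},
\end{equation}
where $q_\del=q^{(\alpha_s,\alpha_s)}$, $q_{\delbar}=q^{-(\alpha_s,\alpha_s)}$ and
\[
T^{ijkl}_{abcd}=\sum_{m,n,p,r}(\hat R_{V,V^*})^{jk}_{mn}(\hat R_{V,V})^{im}_{ap}(\hat R^{-1}_{V^*,V^*})^{nl}_{rd}(\hat R^{-1}_{V,V^*})^{pr}_{bc}.
\]
\end{enumerate}
\end{theorem}

For (1) and (2) see \cite[Section 3.3]{heko06}, in particular Proposition 3.11 there. For (3) and (4) see \cite[Propositions 3.3 and 3.4]{heko06} and their proofs. We call $\Lambda$ the \emph{fibre}. Since $[b]=\varepsilon(b)$ for $b\in\B$, it is generated by the $x_i$ and $y_i$.

\subsection{Takeuchi's equivalence}

The functor $\Gamma\mapsto\Gamma/\B^+\Gamma$ is an equivalence from left $\A$-covariant left $\B$-modules to left $\A/\B^+\A$-comodules, see \cite[Theorem 1]{tak79} and \cite[Section 2.2]{heko06}. We use two consequences. First, a colinear left $\B$-module map is bijective if it induces a bijection on these quotients. Second, the unit of the equivalence gives an injection
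\[
\iota\colon\Omega^\bullet\to\A\otimes\Lambda,\qquad \iota(\omega)=\omega_{(-1)}\otimes[\omega_{(0)}].
\]
The coaction and the quotient map are multiplicative, so $\iota$ is an algebra map into the ordinary tensor product of algebras. For $b\in\B$ we have $\iota(b)=b\otimes1$.

\section{The $*$-structure}
\label{sec:star}

In this section we restrict an involution of $\A\otimes\Lambda^1$ to $\Omega^1$.

\begin{theorem}
\label{thm:star}
$\Omega^\bullet$ is a differential $*$-calculus, and its bigrading is a complex structure.
\end{theorem}

\begin{proof}
Choose an orthonormal basis, and define a conjugate-linear involution of $\Lambda^1$ by $x_i^*=y_i$. The maps $b\mapsto[\del b]^*$ and $b\mapsto[\delbar(b^*)]$ agree on the generators $z^{ij}$ by Theorem \ref{thm:hk}(3). Both are conjugate-linear and obey the rule $\delta(ab)=\overline{\varepsilon(a)}\,\delta(b)+\overline{\varepsilon(b)}\,\delta(a)$, so they agree on $\B$. Hence the involution $*\otimes*$ of $\A\otimes\Lambda^1$ satisfies
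\[
\iota\big(a(\del b)c\big)^*=c^*b_{(1)}^*a^*\otimes[\delbar(b_{(2)}^*)]=\iota\big(c^*\,\delbar(b^*)\,a^*\big),\qquad a,b,c\in\B.
\]
It therefore restricts to an involution of $\Omega^1$ which exchanges $\Omega^{(1,0)}$ with $\Omega^{(0,1)}$ and sends $a(\diff b)c$ to $c^*\diff(b^*)a^*$. Such an involution of a first order calculus always makes its universal calculus a differential $*$-calculus \cite[Chapter 12, Proposition 4]{klsc}. Taking products of $1$-forms gives $(\Omega^{(a,b)})^*=\Omega^{(b,a)}$.
\end{proof}

\section{The Kähler structure}
\label{sec:kahler}

In this section we show that coinvariance accounts for most properties of the Kähler form, and then we establish the Lefschetz condition.

\subsection{Coinvariant forms}

The last step of the next proof is \cite[Corollary 4.6]{obu17}.

\begin{lemma}
\label{lem:coinv}
Every coinvariant form lies in $\bigoplus_a\Omega^{(a,a)}$, and is closed and central.
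\end{lemma}

\begin{proof}
We may assume that the coinvariant form $\omega$ lies in some $\Omega^{(a,b)}$. Evaluating the coaction on the $K_i$ grades the algebra $\Omega^\bullet$ by weights. Here $\omega$ has weight $0$, while $z^{ij}$, $\del z^{ij}$ and $\delbar z^{ij}$ have weight $\lambda_i-\lambda_j$. The grading descends to $\Lambda$, since the generators $z^{ij}-\delta_{iN}\delta_{jN}$ of $\B^+$ are homogeneous. The coefficient of $\alpha_s$ is $-1$ in the weight of each $x_i$ and $+1$ in that of each $y_i$, so it is $b-a$ in every weight of $\Lambda^{(a,b)}$. Thus $\iota(\omega)=1\otimes[\omega]$ vanishes unless $a=b$, which proves the first claim.

In particular, coinvariant forms of odd degree vanish, so $\diff\omega=0$. Since $1\otimes[\omega]$ commutes with $\B\otimes1$, we have $c\,\omega=\omega c$ for all $c\in\B$. Applying $\diff$ gives $(\diff c)\omega=\omega\,\diff c$. Hence $\omega$ is central.
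\end{proof}

For a matrix $X$ of forms, put $\Tr_qX=\sum_iq^{(2\rho,\lambda_i)}X^{ii}$.

\begin{lemma}
\label{lem:matrix}
Let $X$ be a polynomial in the matrices $z$, $\del z$ and $\delbar z$. Then $\Tr_qX$ is coinvariant, and $[X]=0$ implies $X=0$.
\end{lemma}

\begin{proof}
The coaction sends $X^{ij}$ to $\sum_{a,b}u_{ia}S(u_{bj})\otimes X^{ab}$. Indeed, this rule holds for the three given matrices by \eqref{eq:z}, and it is preserved by products. The second claim now follows from the injectivity of $\iota$. The first follows from the identity $\sum_iq^{(2\rho,\lambda_i-\lambda_a)}u_{ia}S(u_{bi})=\delta_{ab}$, which is obtained by applying $S$ to $\sum_iu_{bi}S(u_{ia})=\delta_{ab}$.
\end{proof}

For example, Theorem \ref{thm:hk}(3) gives $[\delbar z]=[z][\diff z]$, so $\delbar z=z\,\diff z$. Applying $\diff$, we find
\begin{equation}
\label{eq:ddbar}
\del\delbar z=-\delbar\del z=\diff z\,\diff z.
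\end{equation}

\subsection{The Kähler form}

Following \cite{mat19}, we set
\[
\kappa=\iu\,\Tr_q(z\,\diff z\,\diff z).
\]
A change of weight basis conjugates $z$ and the matrix of $K_{2\rho}$ by the same scalar matrix, so $\kappa$ does not depend on the basis. Only the $(N,N)$ entry contributes to the trace in the fibre, and we get
\begin{equation}
\label{eq:sigma}
[\kappa]=\iu\,q^{(2\rho,\lambda)}\sigma,\qquad \sigma:=\sum_{i\in I}y_ix_i.
\end{equation}

\begin{proposition}
\label{prop:kappa}
The form $\kappa$ is coinvariant, closed, central, real and of bidegree $(1,1)$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:coinv} and \ref{lem:matrix}, only reality remains to be checked. In an orthonormal basis, $(z^{ij})^*=z^{ji}$ gives $\kappa^*=\iu\,\Tr_q(\diff z\,\diff z\,z)$. Differentiating $z^2=z$ shows that $z\,\diff z\,\diff z=\diff z\,(1-z)\,\diff z=\diff z\,\diff z\,z$. Hence $\kappa^*=\kappa$.
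\end{proof}

\subsection{The Lefschetz condition}

We now use an integral basis. Let $F$ be the free complex algebra on the letters $x_i,y_i$ with $i\in I$, graded by length. It does not depend on $q$, and it maps onto $\Lambda$ for each $q$.

\begin{lemma}
\label{lem:rels}
For any two letters $e,e'$ there is a linear combination $r_{e,e'}(t)$ of words of length two, with coefficients in $\mathbb{Z}[t,t^{-1}]$, such that $r_{e,e'}(1)=ee'+e'e$ and $r_{e,e'}(q)$ vanishes in $\Lambda$ for every $q$.
\end{lemma}

\begin{proof}
Write $e=[Dz^{ij}]$ and $e'=[D'z^{kl}]$ with $D,D'\in\{\del,\delbar\}$. Then $(k,l)\neq(N,N)$, so $[z^{kl}]=0$. Applying $D'$ to \eqref{eq:comm} and passing to $\Lambda$ gives
\begin{equation}
\label{eq:rel}
ee'+q_D\sum_{a,b,c,d}T^{ijkl}_{abcd}\,[D'z^{ab}][Dz^{cd}]+q_D\sum_{c,d}T^{ijkl}_{NNcd}\,[D'Dz^{cd}]=0.
\end{equation}
By \eqref{eq:ddbar}, the matrix $D'Dz$ is $0$ or $\pm\diff z\,\diff z$. So Theorem \ref{thm:hk}(3) turns the left-hand side into a combination $r_{e,e'}(q)$ of words of length two, whose coefficients are integer Laurent polynomials in $q$. At $t=1$ the braidings are flips, and $T^{ijkl}_{abcd}$ becomes $\delta_{ak}\delta_{bl}\delta_{ci}\delta_{dj}$. The first sum then becomes $e'e$ and the second becomes $0$.
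\end{proof}

\begin{proposition}
\label{prop:lefschetz}
For each $0\leq k<M$ there is a non-zero $p_k\in\mathbb{Z}[t,t^{-1}]$ such that the maps $\sigma^{M-k}\colon\Lambda^k\to\Lambda^{2M-k}$ and $L^{M-k}\colon\Omega^k\to\Omega^{2M-k}$ are bijective whenever $p_k(q)\neq0$.
\end{proposition}

\begin{proof}
Regard $\sigma$ as an element of $F$. Consider the finitely many elements of degree $2M-k$ of the form
\[
\sigma^{M-k}w\qquad\text{or}\qquad w'\,r_{e,e'}(t)\,w'',
\]
where $w,w',w''$ are words. Their coordinates in the basis of words form a matrix over $\mathbb{Z}[t,t^{-1}]$.

At $t=1$ these elements span $F^{2M-k}$. Indeed, the $r_{e,e'}(1)$ are the defining relations of the exterior algebra, where multiplication by $\sigma^{M-k}$ maps degree $k$ onto degree $2M-k$ by classical linear algebra \cite[Proposition 1.2.30]{huy}. So our matrix has a minor $p_k$ of order $\dim F^{2M-k}$ with $p_k(1)\neq0$.

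If $p_k(q)\neq0$, the elements also span $F^{2M-k}$ at $t=q$. Those of the second kind vanish in $\Lambda$, so $\sigma^{M-k}\Lambda^k=\Lambda^{2M-k}$. Since $\dim\Lambda^k=\dim\Lambda^{2M-k}$, the first map is bijective. The map $L^{M-k}$ is colinear and left $\B$-linear, because $\kappa$ is coinvariant and central. It is therefore bijective by \eqref{eq:sigma} and Takeuchi's equivalence.
\end{proof}

This completes the proof of \cite[Theorem 5.9]{mat19}.

\begin{theorem}
\label{thm:kahler}
For all $0<q<1$ outside a finite set of algebraic numbers, $(\Omega^{(\bullet,\bullet)},\kappa)$ is a Kähler structure on $\Omega^\bullet$.
\end{theorem}

\begin{proof}
The top degree of $\Omega^\bullet$ is $2M$, by Theorem \ref{thm:hk}(2) and the injectivity of $\iota$. Now combine Theorem \ref{thm:star} with Propositions \ref{prop:kappa} and \ref{prop:lefschetz}. The zeros of $p_0\cdots p_{M-1}$ are algebraic and finite in number.
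\end{proof}

\appendix

\section{Removing the exceptional values}
\label{sec:all}

In this appendix we go beyond \cite{mat19} and extend Theorem \ref{thm:kahler} to every $0<q<1$. We carry the Hodge--Riemann relations along from $q=1$, and show that they bound the multiplication of $\Lambda$ uniformly. This bound prevents the Lefschetz maps from degenerating. The idea of proving the Lefschetz and Hodge--Riemann properties together, along a path and with the Lefschetz class written as a positive sum, is known from the commutative setting \cite{mcm93,tim98}.

\subsection{The fibre as a continuous family}

Normalize the inner product by $(v_N,v_N)=1$. The Gram matrix of an integral basis then has Laurent polynomial entries and is positive definite for $0<q\leq1$. The Gram--Schmidt process gives an orthonormal basis in which the braidings are continuous in $q\in(0,1]$ and are flips at $q=1$. We use this basis from now on.

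The $*$-structure descends to $\Lambda$, with $x_i^*=y_i$. The element $\sigma$ is central and $\sigma^*=-\sigma$. Since $\Tr_qz$ is coinvariant, it is closed, so $\Tr_q(\diff z\,\diff z)=0$ by \eqref{eq:ddbar}. In $\Lambda$ this reads
\begin{equation}
\label{eq:squares}
\sigma=\sum_{i\in I}x_i^*x_i=-\sum_{i\in I}\tilde y_i^*\tilde y_i,\qquad \tilde y_i:=q^{(\rho,\lambda_i-\lambda)}y_i.
\end{equation}
For $q=1$ we let $\Lambda$ be the exterior algebra, where the same statements hold.

Number the basis so that $I=\{1,\dots,M\}$, and order the letters as
\[
x_1,\dots,x_M,y_M,\dots,y_1.
\]
For a set $J$ of letters, let $e_J$ be their product in this order. The involution permutes the $e_J$ up to signs that do not depend on $q$. The proof of the next lemma is a variant of the filtration arguments in \cite[Section 3.3]{heko06} and \cite{krts15}.

\begin{lemma}
\label{lem:family}
The $e_J$ form a basis of $\Lambda$ whose structure constants are continuous in $q\in(0,1]$. If $\int$ denotes the coefficient of the longest $e_J$, then the pairing $\langle\xi,\eta\rangle=\int\xi^*\eta$ is non-degenerate.
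\end{lemma}

\begin{proof}
We first make \eqref{eq:rel} explicit. By \cite[Section 2.2.3]{heko06} the braiding is triangular:
\begin{equation}
\label{eq:tri}
\hat R(v\otimes w)=q^{(\wt v,\wt w)}\,w\otimes v+\sum w'\otimes v',
\end{equation}
where $\wt v'>\wt v$ and $\wt w'<\wt w$. The sum is absent if $v=v_N$ or $w=f_N$. This evaluates the last two factors of $T$ when $b=N$, giving
\[
T^{ijkN}_{aNcd}=q^{(\lambda,\lambda_c-\lambda_d)}\sum_m(\hat R_{V,V^*})^{jk}_{md}(\hat R_{V,V})^{im}_{ac}.
\]
Only these components occur in \eqref{eq:rel} when $e'=x_k$. From \eqref{eq:tri} we also get
\[
(\hat R_{V,V^*})^{Nk}_{mN}=q^{-(\lambda,\lambda_k)}\delta_{mk},\qquad
(\hat R_{V,V})^{Nm}_{ac}=q^{(\lambda,\lambda_a)}\delta_{cN}\delta_{ma}.
\]
Use the first formula when $e=x_i$ and the second when $e=y_j$. The last sum in \eqref{eq:rel} vanishes, in the first case because $\del^2=0$ and in the second because $(\hat R_{V,V^*})^{jk}_{Nd}=0$. Since $(\lambda,\lambda_i)$ is constant for $i\in I$, we obtain after relabelling
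\begin{equation}
\label{eq:explicit}
\begin{split}
x_ix_j&=-\tau\sum_{k,l\in I}(\hat R_{V,V})^{ij}_{kl}\,x_kx_l,\\
y_ix_j&=-\tau^{-1}\sum_{k,l\in I}(\hat R_{V,V^*})^{ij}_{kl}\,x_ky_l,
\end{split}
\end{equation}
where $\tau=q^{(\alpha_s,\alpha_s)-(\lambda,\lambda)}$. Compare \cite[Propositions 3.6 and 3.11]{heko06}.

Let $h_i>0$ be the height of $\lambda-\lambda_i$. Give $x_i$ and $y_i$ the \emph{size} $h_i^2$, and let the size of a word be the sum of the sizes of its letters. In both sums in \eqref{eq:explicit}, the component with $(k,l)=(j,i)$ is positive by \eqref{eq:tri}. The other terms of the second sum have $h_k>h_j$ and $h_l>h_i$. If $h_i\leq h_j$, the other terms of the first sum have $h_l<h_i\leq h_j<h_k$ and $h_k+h_l=h_i+h_j$. In both cases these terms have larger size than the left-hand side. Applying $*$ gives corresponding relations among the $y_i$.

Thus, modulo words of larger size, distinct letters commute up to a negative factor and each letter has square zero. Words of a given length have bounded size. So these rules rewrite any word, in finitely many steps chosen independently of $q$, as a combination of the $e_J$ with continuous coefficients. The $e_J$ form a basis by Theorem \ref{thm:hk}(2).

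Rewriting never lowers the size, and it strictly raises the size of a word with a repeated letter. Let $\#J=\#K$, and let $K^c$ be the complement of $K$. Then $\int e_Je_{K^c}$ is non-zero if $J=K$. It is zero if $J\neq K$ and the size of $e_J$ is at least that of $e_K$. The matrix of these numbers is therefore triangular and invertible.
\end{proof}

\subsection{A uniform estimate}

Say that $q$ is \emph{good} if all the maps $\sigma^{M-k}\colon\Lambda^k\to\Lambda^{2M-k}$ are bijective. Fix $0<q_0<1$ such that every $q\in(q_0,1]$ is good. For $k=a+b\leq M$ put
\[
P^{a,b}=\{\xi\in\Lambda^{(a,b)}:\sigma^{M-k+1}\xi=0\},\qquad Q(\xi,\eta)=\langle\xi,\sigma^{M-k}\eta\rangle\quad(\xi,\eta\in P^{a,b}).
\]
For good $q$ we have, by linear algebra, the Lefschetz decomposition
\begin{equation}
\label{eq:decomp}
\Lambda=\bigoplus_{a+b\leq M}\ \bigoplus_{j=0}^{M-a-b}\sigma^jP^{a,b}.
\end{equation}
By bidegree and the definition of $P^{a,b}$, the summand $\sigma^jP^{a,b}$ pairs under $\langle\cdot,\cdot\rangle$ only with $\sigma^{M-k-j}P^{a,b}$. So $Q$ is non-degenerate on $P^{a,b}$ by Lemma \ref{lem:family}. Either $Q$ or $\iu Q$ is Hermitian, the choice depending only on $k$ and $M$. The kernel $P^{a,b}$ has constant dimension by \eqref{eq:decomp}, so it varies continuously on $(q_0,1]$. At $q=1$ the Hermitian form is definite, by the classical Hodge--Riemann relations \cite[Corollary 1.2.36]{huy}. Hence it is definite on all of $(q_0,1]$.

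For these $q$ we define a Hilbert norm on $\Lambda$ by declaring \eqref{eq:decomp} orthogonal and setting $\|\sigma^j\xi\|^2=|Q(\xi,\xi)|$ on each summand. Multiplication by $\sigma$ is then a contraction. Moreover
\begin{equation}
\label{eq:norm}
\|\sigma^{M-k}\xi\|=\|\xi\|\quad(\xi\in\Lambda^k,\ k\leq M),\qquad |\langle\xi,\eta\rangle|\leq\|\xi\|\,\|\eta\|\quad(\xi,\eta\in\Lambda),
\end{equation}
the latter by the Cauchy--Schwarz inequality.

\begin{lemma}
\label{lem:bound}
The norms $\|e_J\|$ are bounded uniformly for $q\in(q_0,1]$.
\end{lemma}

\begin{proof}
The number $\|1\|^2=|\int\sigma^M|$ is bounded, by continuity on $[q_0,1]$. It thus suffices to bound left multiplication by each letter $e$. As $\sigma$ is central and a contraction, we only need constants $C_k$, independent of $q$, such that $\|e\xi\|\leq C_k\|\xi\|$ for $\xi\in P^{a,b}$ with $a+b=k$. We construct them by induction, starting from $C_{-1}=0$.

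Let $\|\xi\|=1$. Since $\sigma^{M-k+1}x_i\xi=0$, the decomposition \eqref{eq:decomp} gives
\[
x_i\xi=\eta_i+\sigma\zeta_i,\qquad \eta_i\in P^{a+1,b},\quad\zeta_i\in P^{a,b-1},
\]
where $\eta_i=0$ if $k=M$ and $\zeta_i=0$ if $b=0$. Using $\sigma^{M-k}\eta_i=0$ and \eqref{eq:norm}, we find
\[
\|\zeta_i\|^2=|\langle\zeta_i,\sigma^{M-k}x_i\xi\rangle|=|\langle y_i\zeta_i,\sigma^{M-k}\xi\rangle|\leq\|y_i\zeta_i\|\leq C_{k-1}\|\zeta_i\|.
\]
Hence $\|\zeta_i\|\leq C_{k-1}$. If $k<M$, the first expression for $\sigma$ in \eqref{eq:squares} gives
\[
\pm Q(\xi,\xi)=\sum_i\langle x_i\xi,\sigma^{M-k-1}x_i\xi\rangle=\sum_iQ(\eta_i,\eta_i)-\sum_iQ(\zeta_i,\zeta_i).
\]
By definiteness on $P^{a+1,b}$, there is no cancellation in $\sum_iQ(\eta_i,\eta_i)$. Therefore $\sum_i\|\eta_i\|^2\leq1+MC_{k-1}^2$, and $\|x_i\xi\|$ is bounded.

The same argument, with the two degrees exchanged and the second expression in \eqref{eq:squares}, bounds $\|\tilde y_i\xi\|$ in terms of $C_{k-1}$ and the factors $q^{(\rho,\lambda_i-\lambda)}$. These factors and their inverses are bounded on $[q_0,1]$, so we obtain $C_k$.
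\end{proof}

\begin{theorem}
\label{thm:all}
For every $0<q<1$, $(\Omega^{(\bullet,\bullet)},\kappa)$ is a Kähler structure on $\Omega^\bullet$.
\end{theorem}

\begin{proof}
As in Section \ref{sec:kahler}, it is enough to show that every $q$ is good. Otherwise, by Proposition \ref{prop:lefschetz}, there is a largest $q_0<1$ which is not good. Identify the fibres for different $q$ by means of the basis $e_J$. Choose $k<M$ and $0\neq\xi\in\Lambda^k$ such that $\sigma^{M-k}\xi=0$ at $q_0$.

As $q$ decreases to $q_0$, the coordinates of $\sigma^{M-k}\xi$ tend to zero. By \eqref{eq:norm} and Lemma \ref{lem:bound}, we get $\|\xi\|=\|\sigma^{M-k}\xi\|\to0$, and then $|\langle e_J,\xi\rangle|\leq\|e_J\|\,\|\xi\|\to0$ for every $J$. By continuity, $\langle e_J,\xi\rangle=0$ at $q_0$ for every $J$. This contradicts the non-degeneracy in Lemma \ref{lem:family}.
\end{proof}

\end{document}
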